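# Starling semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study terms built from the combinator $\mathbf S$ and variables, modulo the law $\mathbf Sxyz=xz(yz)$. A term $s$ is a suffix of $t$ if $t$ is convertible to $u_1(u_2(\cdots(u_ns)))$ for some $n\ge0$ and some terms $u_i$. We prove that this relation is a partial order, that each of its connected components is a meet-semilattice, and that the order and the meets are computable. This extends the recent solution of the word problem for closed $\mathbf S$-terms, and in particular decides all identities that follow from the law. We also prove that an infinite normal form with no infinite right branch determines its term up to conversion.

**Keywords:** Combinatory logic; Rewrite systems; Semilattices; Decision problems; Infinite normal forms.

## Introduction

The Starling [6] is the combinator with the rule $\mathbf Sxyz\to xz(yz)$. Although it erases nothing, most of its reductions are hard to follow. Waldmann [9] showed that normalization of closed $\mathbf S$-terms is decidable. Their word problem, posed by Barendregt in 1975 [2], resisted much longer than the analogous problem for the Lark [7]. It was shown decidable very recently in [10].

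A test for conversion compares two given terms. We consider three questions that such a test does not answer.

**(a)** Given $s$ and $t$, can we decide whether $t$ is convertible to $u_1(u_2(\cdots(u_ns)))$, where both $n$ and the $u_i$ are unknown? This is the analogue of the divisibility problem for monoids. A term may have infinitely many such suffixes $s$.

**(b)** Do two terms with a common suffix have a greatest one?

**(c)** When does the infinite normal form, or Berarducci tree, of a term determine the term up to conversion? These trees are studied in [3], and an example of Padovani reported in [4] shows that some restriction is needed.

We answer (a) and (b) positively, for terms that may contain variables (Theorems 3.3 and 5.1). For (c), we prove that the absence of infinite right branches is sufficient (Theorem 5.2). To our knowledge these statements are new. Decidability of conversion for closed terms, a special case of Theorem 5.1, is due to [10]; our proofs do not use it. We obtain no complexity bound, and we do not decide equality of arbitrary infinite normal forms.

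The decision procedure and the answer to (c) come from one finiteness theorem. Compare two terms from the right, locate their first difference, and repeat the comparison inside the two subterms found there. This process always stops. Comparing at a first difference is the principle of Dehornoy's Polish algorithm for self-distributivity [5], and the rightmost argument is also tracked in [10]. The set $Q$ and the divergence argument of Lemma 2.1 come from the study of normalization [3, 9]. Our pivots adapt the minimal counterexamples of the dependency pair method [1].

Section 1 introduces the suffix order. Section 2 describes the head normal forms of an application. Section 3 studies infinite walks and proves that meets exist. Section 4 proves the finiteness theorem, and Section 5 draws its consequences.

*General notations and conventions.* Application associates to the left. We write $[p_1,\dots,p_n]u$ for $p_1(p_2(\cdots(p_nu)))$, and $[p]^nu$ when all $p_i$ equal $p$. The *atoms* are $\mathbf S$ and the variables.

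## 1. Suffixes and letters

We use two standard facts about the rule [8]. It is confluent. Moreover, by standardization, a term that has a reduct of the form $\mathbf Sxy$ has a *least* one $\mathbf Sx_0y_0$, meaning that $x_0\to^*x$ and $y_0\to^*y$ for every reduct $\mathbf Sxy$.

Let $\mathcal A$ be the set of terms modulo conversion. Equalities are in $\mathcal A$ unless we speak explicitly of terms. The rightmost leaf of a term is invariant under conversion, and we call it the *last atom*.

An element is *unary* if it has the form $\mathbf Sx$, and *ready* if it has the form $\mathbf Sxy$. It is *inert* if it is not unary, ready, or $\mathbf S$. By confluence these four cases are disjoint, and $x,y$ are uniquely determined. They are the *children* of the element. A *path* is a sequence of elements, each a child of the previous one. The *components* of $e$ are the elements on paths starting at $e$, including $e$.

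We call $y$ a *tail* of $p$, written $y\sqsubseteq p$, if $p=[\mathbf Sx_1,\dots,\mathbf Sx_k]y$ with $k\ge0$. The tails of $p$ form a finite or infinite path, the *chain* of $p$, whose *entries* are the $x_i$. Write $p\sim q$ if $p$ and $q$ have a common tail. This is an equivalence relation.

We call $u$ a *suffix* of $e$, written $u\le e$, if $e=[p_1,\dots,p_n]u$ with $n\ge0$. A *letter of $e$ at $u$* is an element $p$ such that $pu\le e$.

A *state* is a pair $(p,w)$. Its *function* is $p$, its *base* is $w$, and its *product* is $pw$. A state $(\mathbf Sxy,w)$ has three *moves*:
$$\mathsf L:\ (xw,\,yw),\qquad \mathsf R:\ (y,w),\qquad \mathsf D:\ (x,w).$$
The move $\mathsf L$ preserves the product, and $\mathsf R$ replaces the product by a suffix.

**Lemma 1.1.** *If $ab=cd$, then some state is reachable by $\mathsf L$-moves from both $(a,b)$ and $(c,d)$. In particular:*

1. *if $ab=\mathbf Sx$, then $(a,b)=(\mathbf S,x)$;*
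2. *if $ab=\mathbf Sxy$, then either $(a,b)=(\mathbf Sx,y)$, or $b\le x$ and $y=y'x$ for some $y'$;*
3. *if $a$ is inert, then so is $ab$.*

*Proof.* Take a common reduct. Steps at the root are $\mathsf L$-moves, and other steps do not change the state. An application is never equal to $\mathbf S$, which gives (1) and (3). In (2), a last move from $(\mathbf Sx'y',w)$ to $(\mathbf Sx,y)$ has $x'w=\mathbf Sx$, so $w=x$. ∎

**Proposition 1.2.**

1. *The relation $\le$ is a partial order, $u<pu$ for all $p,u$, and the suffixes of any element are totally ordered.*
2. *Any two letters of $e$ at $u$ are $\sim$-equivalent.*
3. *If $w<u<pw$, then $\mathsf L$- and $\mathsf R$-moves lead from $(p,w)$ to a state $(\mathbf Sxy,v)$ with $u=yv$. In particular $p$ is ready, $v\ge w$, and $xv$ is a letter of $pw$ at $u$.*
4. *If $y\sqsubseteq p$ and $y\le u\le p$, then $y\sqsubseteq u\sqsubseteq p$. Hence $p\sim q$ and $p\le q$ imply $p\sqsubseteq q$.*
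5. *Suppose that $pw$ and $e$ have a common suffix greater than $w$, and that $e$ has a letter $q\ge p$ at $w$. Then $pw\le qw\le e$, and the first inequality is strict if $q>p$.*
6. *If $\varphi\le t$, then $t$ has a letter greater than $\varphi$ at all but finitely many $u$ with $\varphi<u<t$.*

*Proof.* Attach to a term $t=[p_1,\dots,p_n]\alpha$, with $\alpha$ an atom, an ordered forest of pairs of terms. Its roots are the pairs $(p_i,[p_{i+1},\dots,p_n]\alpha)$. If $p$ has least ready reduct $\mathbf Sx_0y_0$, then $(p,w)$ has left child $(x_0w,y_0w)$ and right child $(y_0,w)$. A *frontier* is obtained from the list of roots by finitely many replacements of a node by its two children.

By induction on reductions, every reduct $[r_1,\dots,r_m]\alpha$ of $t$ has a frontier $(p'_1,w'_1),\dots,(p'_m,w'_m)$ with $p'_i\to^*r_i$ and $w'_i\to^*[r_{i+1},\dots,r_m]\alpha$.

We claim that no term reduces both to a term $r$ and to a term $[u_1,\dots,u_k]r$ with $k\ge1$. Otherwise choose $r=[r_1,\dots,r_m]\alpha$ of least size. The two frontiers differ, and neither is a final segment of the other. At their first difference from the right, one node is obtained from the other by $j\ge1$ passages to the right child. The functions of both nodes reduce to the same $r_i$. So some term reduces both to $r_i$ and to $[\mathbf Sx_1,\dots,\mathbf Sx_j]r_i$, contradicting minimality.

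Every reduct of $[u_1,\dots,u_k]s$ has the form $[u'_1,\dots,u'_j]s'$, with $j\ge k$ and $s\to^*s'$. By confluence, the claim therefore excludes $u=[p_1,\dots,p_k]u$ for $k\ge1$. Also, any two suffixes of an element occur on the right branch of one term. This proves (1).

In a common reduct of $[\dots,p]u$ and $[\dots,q]u$, the two reducts of $u$ occupy the same position, by (1). The subterm applied to them represents a tail of both $p$ and $q$. This proves (2).

For (3), realize $u$ on the right branch of a reduct of $pw$, and consider the step that created its position.

By (3), nothing lies strictly between $y$ and $\mathbf Sxy$, which gives (4). In (5), we have $p\sim q$ by (2), so $p\sqsubseteq q$. The conclusion follows from $yw<\mathbf Sxyw$. For (6), write $t=[p_1,\dots,p_n]\varphi$ and apply (3) between consecutive displayed suffixes. ∎

For instance, $\mathbf S(\mathbf Sxy)(\mathbf Sx'y)z=\mathbf S(xz)(x'z)(yz)$. The suffix $yz$ is visible on the right-hand side only.

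## 2. Components of an application

Let $Q=\{q_k:k\ge0\}$, where $q_0=\mathbf S$ and $q_{k+1}=\mathbf Sq_k$. Put $Q^+=Q\setminus\{\mathbf S\}$ and $T=\mathbf{SS}$. Each element of $Q$ is represented by a single term, because that term is normal and contains no contractum. Let $W$ be the set of all $[p_1,\dots,p_n]\mathbf S$ with $p_i\in Q$. Both $Q$ and $W$ are closed under suffixes and children.

An element is *light* if it equals $qu$ with $q\in Q$. By Lemma 1.1, if $u\notin Q$ and $fu=qu'$ with $q\in Q$, then $(f,u)=(q,u')$.

We call $u$ a *strip* of $e$, written $u\trianglelefteq e$, if $e=[p_1,\dots,p_n]u$ with all $p_i\in Q^+$. Every strip is a tail. An element $w$ is *generic* if $w\notin Q$ and $\mathbf S$ is not a strip of $w$. Every element above a generic element is generic.

**Lemma 2.1.** *Let $w\notin Q$. If $x\notin Q$, then $\mathbf Sxyw$ is inert. On the other hand,*
$$\mathbf Sq_kyw=\mathbf Sz_kz_{k+1},\qquad\text{where } z_0=w,\quad z_1=yw,\quad z_{i+2}=z_iz_{i+1}.\tag{2.1}$$

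*Proof.* The set of terms $hab$ with $h,a,b\notin Q$ is closed under reduction. It contains $xw(yw)$, and it contains no term of the form $\mathbf S$, $\mathbf Sx'$ or $\mathbf Sx'y'$. Formula (2.1) follows from $q_{k+1}ab=q_kb(ab)$. ∎

For $w\notin Q$, let $G(p,w)$ be the least set $G$ such that:

- $yw\in G$ whenever $y\trianglelefteq p$;
- $fu\in G$ whenever $u\in G$ and $f\trianglelefteq u'\le u$ for some $u'\in G\cup\{w\}$.

All its elements are greater than $w$. An edge from an element of $G$ to one of its children is *internal* if the child belongs to $G$ and is a proper suffix of its parent.

**Lemma 2.2.** *Let $w\notin Q$ and $G=G(p,w)$.*

1. *A strip of an element of $G$ belongs to $G$ or is a strip of $w$.*
2. *A non-internal edge starting in $G$ is one of the following* exits:
   - *the* function exit, *from $\mathbf Sfw$ to $f$, where $\mathbf Sf\trianglelefteq p$;*
   - *an edge to $f$, where $\mathbf Sf\trianglelefteq w$;*
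   - *an edge to $w$, which exists only if $p$ has a strip of the form $\mathbf S$, $\mathbf Sf$ or $Tf$.*
3. *Let $\mathbf Sxy\in G$. Then either $y=w$ and $\mathbf Sx\trianglelefteq p$, or $y>w$ and $x\le y$.*
4. *If $w$ is generic, the only possible unary element of $G$ is $\mathbf Sw$, and it belongs to $G$ only if $\mathbf S\trianglelefteq p$.*

*Proof.* Consider an element $fu$ given by one of the two clauses. It is light only if $f\in Q$, so (1) follows by induction. In the second clause, therefore, either $f\trianglelefteq w$, or $f\in G$ and $f\le u$. This gives (4).

If $f=\mathbf S$, the only child of $fu$ is $u$. If $f=\mathbf Sf'$, the children are $f'$ and $u$; when moreover $f\in G$, Lemma 1.1(1) gives $f'\in G\cup\{w\}$. If $f=\mathbf Sq_ky$, the children are the elements $z_k<z_{k+1}$ of (2.1), formed with base $u$, and $z_i\in G$ for $i\ge1$. In all other cases $fu$ is inert. This gives (2) and (3). ∎

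Write $\mathcal AQ$ and $\mathcal AW$ for the sets of products whose right factor lies in $Q$ and in $W$, respectively.

**Lemma 2.3.** *Let $v\in Q$.*

1. *If $xv$ is light, then $x\in Q$, or $x=Ty$, or $x=\mathbf Sx'\mathbf S$. In the second case $xv=\mathbf Sv(yv)$. If $v\ne\mathbf S$, the third case may be replaced by $x=\mathbf ST\mathbf S$.*
2. *If $\mathbf Sf\trianglelefteq xv$, then $f\in Q$.*
3. *If $v\ne\mathbf S$ and $xv$ has a strip of the form $\mathbf S$, $\mathbf Sf$ or $Tf$, then $x\in W$.*

*Proof.* Suppose that $\mathsf L$-moves lead from $(x,v)$ to $(q,u)$ with $q\in Q$. If there is no move, then $x,u\in Q$. Otherwise the last move starts at a state $(Ty,v')$ with $v'\in Q$, and $u=yv'$. All earlier moves produce a base in $Q$, so they start at functions of the form $\mathbf Sx'\mathbf S$.

If $v\ne\mathbf S$, Lemma 1.1(2) forces the function preceding $Ty$ to be $\mathbf ST\mathbf S$. This element has no suffix in $Q^+$, so no earlier move produces it. This proves (1).

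The argument also shows that $\mathcal AQ\cup Q$ is closed under strips, and (2) follows from Lemma 1.1(1). Statement (3) follows from (1) by induction on the number of stripped letters, since $\mathbf Sv\notin\{\mathbf S,T\}$. ∎

**Proposition 2.4.** *Every component of $pw$ is a suffix of $pw$, a component of $p$ or $w$, or an element of $W$.*

*Proof.* For $w\notin Q$, use Lemma 2.2(2).

Now let $v\in Q$, and let $f=\mathbf Sxy$ be a tail of an element $r$, with $y\ne\mathbf S$. Then $fv=(xv)(yv)$ and $yv\notin Q$. By Lemmas 2.2 and 2.3, a path from $fv$ stays internal to $G(xv,yv)$, or enters $Q$, or exits to $yv$. In the last case, $x\in W$ if $v\ne\mathbf S$. Consequently, a path from $rv$ contains only suffixes of $rv$ and elements of $Q$, unless it reaches $fv$ for a tail $f$ of the form $\mathbf Su$ or $\mathbf Sx\mathbf S$.

Apply this with $(r,v)=(p,w)$. If $f=\mathbf Su$, the children of $fw$ are $u$ and $w$, and we are done. If $f=\mathbf Sx\mathbf S$, then $fw=(xw)(\mathbf Sw)$.

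It remains to show that for $r\in\mathcal AW$ and $v\in Q^+$, each component of $rv$ is a suffix of it or lies in $W$. The entries passed now belong to $W$. By Lemma 1.1(2), the tails reached belong to $\mathcal AW\cup W$. So a tail $\mathbf Su$ that is reached has $u\in W$. A tail $\mathbf Sx\mathbf S$ leads to the pair $(xv,\mathbf Sv)$, which is of the same kind. This cannot happen a second time, because an element $\mathbf Sx'\mathbf S$ is incomparable with $v$ and hence is not a tail of $xv$. ∎

Let $X=\mathbf STT$. For $u=[T]^nX$, formula (2.1) gives $Xu=[\mathbf S(Tu)]^{n+1}(X(Tu))$. Thus the chain of $XX$ is infinite, it contains all these elements $Xu$, and its entries have the form $[T]^mX$.

**Lemma 2.5.** *Let $u\notin Q$, and suppose that $r$ and $u$ have finitely many strips. If the chain of $ru$ is infinite and avoids $u$, then $ru\sim XX$.*

*Proof.* Call such a state $(r,u)$ *endless*. Say that a state $(r,u)$ with $u\notin Q$ *passes* if $u\sqsubseteq ru$. An element is *flat* if it has the form $[T]^j(\mathbf Sf)$.

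If $r=\mathbf Sq_ky$, then, with $z_0=u$, the chain of $ru$ runs in turn through the states
$$(z_{k-1},z_k),\ \dots,\ (z_0,z_1),\ (y,z_0),\tag{2.2}$$
and goes on to the next exactly when the current one passes.

We first show that *if $(r,u)$ passes, then $r$ or $u$ is flat*. Use induction on the length of the chain from $ru$ to $u$. If $r$ is not unary, then $r=\mathbf Sq_ky$, and $(y,u)$ passes, so $y\ne\mathbf S$. For $k=0$, apply the hypothesis to $(y,u)$. For $k\ge1$, apply it to $(u,yu)$, noting that $yu$ is flat only if $y=T$ and $u$ is flat.

The function of an endless state is ready and light. Since $z_i$ is not light for $i\ge2$, an endless state $(r,u)$ leads to an endless state $(u,yu)$ or $(yu,u(yu))$, where $\mathbf Sq_ky\trianglelefteq r$ and $k\ge1$. If $u$ is not light, only the second is possible, and applying the same observation to it leaves no possibility. So the base of an endless state is light, and this excludes the second alternative altogether.

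We obtain endless states $(u_i,u_{i+1})$ along the chain, with $u_0=u$, $u_{i+1}=y_iu_i$ and $y_i\in Q^+$. Each $u_i$ has a strip $\mathbf Sq_ky_{i+1}$ with $k\ge1$. So $u_i$ is not flat, and $\mathbf S$ is not one of its strips.

Take the first strip $\mathbf Sq_ky$ of $u_i$ with $k\ge1$, and form (2.2) with base $u_{i+1}$. None of the $z_j$ is flat. Hence $(z_{k-1},z_k)$ does not pass, and it is endless. Its base is light, so $k=1$ and $y\in Q$. Therefore $u_i=[T]^j(\mathbf STy_{i+1})$ for some $j$. Applied to $u_1$ and $u_2$, this gives $y_0=y_1=T$. So $u_0=[T]^jX$, and the chain contains $X(Tu_0)$. ∎

Let $I$ be the least subset of $\mathcal A$ that is closed under $a\mapsto aw$ for all $w$, and contains:

- the variables;
- the elements $\mathbf Sxyw$ with $x,w\notin Q$;
- the elements $\mathbf S(\mathbf Sx'y')yw$ with $w\in Q$ and $x',y',y\ne\mathbf S$.

Its elements are inert by Lemmas 2.1 and 2.3(1). The terms representing them form a recursively enumerable set.

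**Proposition 2.6.**

1. *Every infinite path is eventually strictly decreasing for $\le$, and contains finitely many unary elements.*
2. *Every element with an infinite chain is $\sim$-equivalent to $XX$.*
3. *Every inert element belongs to $I$.*

*Proof.* Call $e$ *tame* if these statements hold for the paths from $e$ and for the components of $e$. A tame element has finitely many strips, by (2). Variables and elements of $W$ are tame. It suffices to prove that $pw$ is tame whenever $p$ and $w$ are.

*Step 1.* Let $w\notin Q$. Assume only that $p$ and $w$ have finitely many strips, and that their inert strips lie in $I$. We verify the three statements for the internal paths from $pw$.

These paths are decreasing. The inert elements of $G=G(p,w)$ lie in $I$, by induction on the definition of $G$. By the same induction, an infinite internal chain contains the product of an endless state, so Lemma 2.5 applies. If $w$ is generic, then $G$ has at most one unary element.

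If $\mathbf S\trianglelefteq w$, we show that all internal paths from $pw$ are finite. Call an element *short* if no infinite internal path starts at it; in particular, $w$ is short. Give weight $2$ to $w$, weight $1$ to the ready light elements of $G$, and weight $0$ to the other elements of $G$. Elements of weight $1$ have the form $qw$, because $w$ has no strip in $Q^+$.

We claim that an element $fu$ given by either clause of the definition of $G$ is short, provided that $u$ and, in the second clause, $u'$ are short. This is clear unless $f=\mathbf Sq_ky$. In that case use induction on the weight of $u$, and then on the number of strips of $f$. The element $z_1=yu$ is short by the second induction. For $z_{i+2}=z_iz_{i+1}$, either $z_i$ has weight $0$, which is the clear case, or $z_{i+1}$ has smaller weight than $u$. This proves the claim.

Since exits lead to components of $p$ or $w$, Step 1 settles the case $w\notin Q$.

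*Step 2.* Let $r$ be tame and $v\in Q$. Assume that $fv$ is tame for every component $f$ of $r$ of the form $\mathbf Sx\mathbf S$. We show that $rv$ is tame.

For every component $f$ of $r$, the element $fv$ has finitely many strips, by Lemma 2.3(1). Each of them is tame or equals $f'v$ for a component $f'$ of $r$.

We check that $fv\in I$ whenever it is inert. Only the case $f=\mathbf Sxy$ with $y\ne\mathbf S$ needs an argument. Then $fv=(xv)(yv)$. If $xv$ is not inert, the second clause defining $I$ applies. If $x$ is inert or has right child $\mathbf S$, and $xv$ is inert, then $xv\in I$. In the remaining case the third clause applies.

So Step 1 applies to all the sets $G(xv,yv)$ that arise from the tails of $r$, as in the proof of Proposition 2.4. It remains to consider a path through infinitely many elements $fv$ with $f\sqsubseteq r$. Then $r\sim XX$, so eventually $f=\mathbf Sxy$ with $x=[T]^mX$. Here $xv=[\mathbf Sv]^m(Xv)$, and neither $Xv$ nor $yv$ is light. By Lemma 2.2, the set $G(xv,yv)$ has no unary element, and the exit to $yv$ is an edge to a left child. So the path is decreasing, has finitely many unary elements, and is not eventually a chain.

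*Step 3.* Write $x'\prec x$ if $\mathbf Sx'$ or $\mathbf Sx'\mathbf S$ is a component of $x$. By (1), this relation is well-founded on tame elements. We prove by induction along it that $xv$ and $xv(\mathbf Sv)$ are tame for every tame $x$ and every $v\in Q$.

Since $\mathbf Sx'\mathbf Sv=x'v(\mathbf Sv)$, Step 2 shows that $xv$ is tame. To apply Step 2 again, to $xv$ and $v'=\mathbf Sv$, consider a component $\mathbf Sx'\mathbf S$ of $xv$. Proposition 2.4 leaves three cases.

- It is a component of $x$. Then $x'\prec x$.
- It is a suffix of $xv$. Then $v=\mathbf S$, and $\mathbf Sx'\sqsubseteq x$ by Proposition 1.2(2). Again $x'\prec x$.
- It belongs to $W$. Then $x'\in Q$, so $x'v'$ lies in $W$ and has no component of the form $\mathbf Sx''\mathbf S$.

In the first two cases $x'v'(\mathbf Sv')$ is tame by induction, and in the third by Step 2. ∎

**Corollary 2.7.** *Given terms representing $z$ and $p$ with $z\le p$, one can decide whether $z\sqsubseteq p$.*

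*Proof.* By Proposition 2.6(3), we can decide whether an element is inert, and compute its children if it is not. By Proposition 2.6(2), we can then decide whether its chain is finite.

If the chain of $p$ is infinite, then $z\sqsubseteq p$ exactly when the chain of $z$ is infinite, by Propositions 2.6(2) and 1.2(4). Otherwise, either $z$ is a tail of $p$, or $z$ is a proper suffix of the last tail. These alternatives are exclusive, and both are recursively enumerable. ∎

## 3. Walks and meets

A *walk* is a sequence of states connected by moves. A *frame* of a walk is a state $(\mathbf Sxy,w)$ at which the walk makes the move $\mathsf L$.

**Proposition 3.1.** *A walk with infinitely many frames has a generic base $\varphi$ such that infinitely many of its states $(p,w)$ satisfy $p\le\varphi$.*

*Proof.* Let the frames be $(g_k,w_k)$, with $g_k=\mathbf Sx_ky_k$ and $w_{k+1}=y_kw_k$. The functions of the states with base $w_{k+1}$ form a path from $x_kw_k$ to $g_{k+1}$. All of them are ready. We may discard initial frames.

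Suppose that all $w_k$ lie in $Q$. Then all $y_k$ equal $\mathbf S$, and we may assume $w_0\ne\mathbf S$. The element $g_{k+1}$ is incomparable with $w_k$. It is not in $W$, for otherwise $x_{k+1}\in Q$ and $x_{k+1}w_{k+1}$ would have no component of the form $\mathbf Sx\mathbf S$. By Proposition 2.4, $g_{k+1}$ is a component of $x_k$. This contradicts Proposition 2.6(1), since each $g_k$ has only one proper suffix. So we may assume $w_0\notin Q$.

*Case 1: all $y_k$ lie in $Q$.* By Lemma 2.2(3), the path to $g_{k+1}$ exits $G(x_k,w_k)$. If it eventually always used the function exit, we would obtain a path with infinitely many unary elements. So infinitely often it exits to some $w_j$ or to a suffix of $w_0$.

A ready $w_j$ with $j\ge1$ differs from $g_{k+1}$, and its children are $w_{j-1}$ and an element of $Q$. The path therefore goes on to a suffix of $w_0$.

Some $w_k$ is generic. Otherwise all $y_k$ lie in $Q^+$, whereas the right child of a ready component of $w_k$ is ready or equal to $\mathbf S$. This is impossible, since some $g_{k+1}$ is a component of $w_k$. Any generic base can now serve as $\varphi$.

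*Case 2: infinitely many $y_k$ lie outside $Q$.* Then there are arbitrarily large $K$ for which $w_K$ is not light, and such a $w_K$ is generic. Suppose that the conclusion fails. Then for each $j$, only finitely many states have a function $p\le w_j$.

Fix such a $K$, and for $k>K$ put
$$H_k=\{w_K\}\cup G(x_{k-1},w_{k-1})\cup\bigcup_{K\le j<k}G(y_j,w_j).$$
We claim that $x_k,y_k\in H_k$ for all large $k$.

By Lemma 2.2, the set $H_k$ is closed under strips, and its unary elements have the form $\mathbf Sw_j$ with $K\le j<k$. So an edge leaving $H_k$ starts at $w_K$ or is a function exit.

Call the occurrences $x_K$ and $y_K$ *old*. For $k>K$, call $x_k$ or $y_k$ *old* if it is not in $H_k$. The path from $x_{k-1}w_{k-1}$ to such an occurrence $h$ leaves $H_k$; consider the first edge that does so. It starts at $w_K$ for only finitely many $k$. Otherwise it goes from $\mathbf Sfw_j$ to $f$, where $\mathbf Sf$ is a strip of $y_j$, or where $j=k-1$ and $\mathbf Sf$ is a strip of $x_j$. This $y_j$ or $x_j$ is old, because $f\notin H_k$. Declare it the parent of $h$.

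The occurrence $x_j$ has at most two children. The occurrence $y_j$ has finitely many, because each requires a state with function $\mathbf Sfw_j\le w_{j+1}$. An infinite branch would give a path with infinitely many unary elements. By König's lemma there are finitely many old occurrences, which proves the claim.

In particular, $x_k,y_k\ge w_K$ for large $k$, so these elements lie outside $W$. For large $j$, therefore, $w_j$ is not light and none of $x_j,y_j,w_j$ has a strip in $Q$. Hence $G(x_j,w_j)$ and $G(y_j,w_j)$ contain no light element.

Apply the claim again with a sufficiently large $K$. For large $k$, the element $x_k$ is neither light nor $\mathbf S$. Then $x_kw_k$ is inert, a contradiction. ∎

**Lemma 3.2.** *Let $t\in\mathcal A$. Suppose that for every state $(p,w)$ of an infinite walk, $pw$ and $t$ have a common suffix greater than $w$. Then $pw\le t$ for some state of the walk.*

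*Proof.* If there are infinitely many frames, combine Proposition 3.1 with Proposition 1.2(5) and (6).

Otherwise the base is eventually a fixed $w$. The functions then form an infinite path, and all are $\sim$-equivalent to a letter $q$ of $t$ at $w$. By Propositions 2.6(1) and 1.2(4), each is eventually a proper tail of its predecessor. So one of them is a tail of $q$. ∎

**Theorem 3.3.** *For each atom $\alpha$, the elements with last atom $\alpha$ form a meet-semilattice under $\le$.*

*Proof.* Suppose that the common suffixes of $e$ and $t$ have no greatest element, and write $e=[p_1,\dots,p_n]\alpha$. This expression provides a state $(p,w)$ with $w\le t$, $pw\le e$ and $pw\not\le t$. Some common suffix lies strictly between $w$ and $pw$. So $p$ is ready, and one of the moves $\mathsf L,\mathsf R$ gives a state with the same three properties. The resulting infinite walk contradicts Lemma 3.2. ∎

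## 4. First differences

A *descent* is an infinite sequence $(e_n^1,e_n^2,z_n)_{n\ge0}$ such that, for all $n$ and both *sides* $\sigma\in\{1,2\}$,
$$z_n=e_n^1\wedge e_n^2,\qquad e^\sigma_{n+1}z_n\le e_n^\sigma,\qquad z_{n+1}\not\sqsubseteq e_{n+1}^\sigma .$$

**Theorem 4.1.** *There is no descent.*

We assume throughout this section that a descent is given.

### Carriers and pivots

A *carrier* of side $\sigma$ and level $n$ is an element that shares with $e_n^\sigma$ a suffix greater than $z_n$. An element above a carrier is a carrier, and a suffix of a carrier is a carrier or is at most $z_n$. Carriers of level $n$ on opposite sides have meet $z_n$.

A letter at $z_n$ of a carrier of level $n$ is a carrier of level $n+1$ on the same side. Indeed, it has a common tail with $e^\sigma_{n+1}$, and this tail is greater than $z_{n+1}$ by Proposition 1.2(4). Applying this twice shows that no element of $W$ is a carrier, since $\mathbf S$ is not one.

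A state $(p,w)$ is *active* at level $n$ if $pw$ is a carrier of that level and $w\le z_n$. We shall often use the following fact.

> **(∗)** If $(p,w)$ is active, no carrier of the same level on the opposite side has a letter $q\ge p$ at $w$.

For $w<z_n$, this is Proposition 1.2(5). For $w=z_n$, such a $q$ would be a carrier of level $n+1$ on both sides.

If an active state has $w<z_n$, exactly one of $\mathsf L,\mathsf R$ leads to an active state. By Proposition 1.2(3), finitely many such moves lead to the base $z_n$. We call this *completing* a walk at level $n$.

An element is *dead* on a side from level $n$ if none of its components is a carrier on that side of any level at least $n$. A *pivot* of level $n$ is an active state whose function and base are both dead from level $n$. The base of a pivot is smaller than $z_n$, since otherwise its function would be a carrier.

**Lemma 4.2.** *Consider a walk that starts at a pivot $(a,b)$ of level at most $n$ and ends at a state $(p,z_n)$ active at level $n$ on the same side. For some frame $(\mathbf Sxy,w)$ of the walk, $xw$ or $yw$ is a carrier of level $n+1$. If $b$ is generic, this holds for the element $xw$ of the last frame.*

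*Proof.* The element $p$ is a carrier of level $n+1$, so it is not a component of $a$ or $b$. Hence there are frames $(\mathbf Sx_jy_j,w_j)$ for $0\le j\le k$, and $p$ is a component of $x_kw_k$. Applying Proposition 2.4 backwards along the walk shows that $p$ is a suffix of some $x_jw_j$ or $y_jw_j$.

Suppose that $b$ is generic. Let $U_j$ consist of the components of $w_j$, together with the components of all $f$ such that $\mathbf Sf$ is a component of $x_j$ or $y_j$. By Lemma 2.2(2) and (4), each element of $U_{j+1}$ belongs to $U_j$ or is a suffix of $w_{j+1}$. Likewise, $p\in U_k$ or $p\le x_kw_k$. Since $p\notin U_0$, we get $p\le x_kw_k$ in both cases. ∎

This lemma lets us *track* a pivot through all later levels. Complete the walk, and take the first frame for which $xw$ or $yw$ is a carrier of the next level. Cut the walk at that frame, and replace its move by $\mathsf D$ or $\mathsf R$ accordingly. The new last state is active at the next level. For a pivot $(\mathbf Sxy,w)$ of level $n$, this gives two facts.

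- We have $w\le z_m$ for all $m\ge n$.
- We have $yw\le z_m$ as long as neither $xw$ nor $yw$ is a carrier of any level from $n$ to $m$.

Each side has a pivot. In a term representing $e_0^\sigma$, take a minimal subterm that has a carrier among its components. It is an application $pw$ with $p$ and $w$ dead, and $pw$ is a carrier by Proposition 2.4.

A pivot $(\mathbf Sxy,w)$ of level $n$ also has a successor. If $xw$ or $yw$ is a carrier of some level $m\ge n$, take the least such $m$. Then $(x,w)$ or $(y,w)$ is a pivot of level $m$. Otherwise $xw$ and $yw$ are dead by Proposition 2.4, and $(xw,yw)$ is a pivot of level $n$. We fix on each side an infinite *pivot walk* obtained in this way.

**Lemma 4.3.** *Along each pivot walk, the levels tend to infinity. If $t\le z_n$ for all large $n$, then $t$ is a suffix of some base of each pivot walk. Both pivot walks have infinitely many frames.*

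*Proof.* Suppose that $t\le z_n$ at the levels of all but finitely many pivots of one side. If $t$ were greater than all their bases, Lemma 3.2 would give a pivot with $pw\le t\le z_n$, which is impossible. So $t$ is a suffix of a base. If the levels were eventually equal to $n$, taking $t=z_n$ would give a contradiction. This proves the first two statements.

Every base of either pivot walk is therefore a suffix of a base of the other. So if one has finitely many frames, both do, and they have the same final base $w$. Let their states with base $w$ be $(p_i,w)$ and $(p'_j,w)$, of levels $n_i$ and $m_j$. Let $y_i$ and $y'_j$ be the right children of $p_i$ and $p'_j$. By Proposition 2.6(1), we may assume that both sequences of functions are strictly decreasing.

When $m_j\le n_i<m_{j+1}$, tracking gives $y'_jw\le z_{n_i}$. Hence $p_i\sim p'_j$, and $p_i\not\le y'_j$ by (∗).

Suppose that every $p_i$ is incomparable with every $p'_j$. Their meet $\mu$ is then independent of $i$ and $j$, and $p_i\sim p'_j$ implies $\mu\sqsubseteq p_i$. Only finitely many elements lie between $\mu$ and this $p_i$, a contradiction.

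Otherwise $p_i$ and $p'_j$ are comparable for all large $i,j$. Choose large indices with $m_j\le n_i<m_{j+1}\le n_{i+1}$. Then $p_i>y'_j$, so $y_i\ge y'_j\ge p'_{j+1}$. If $m_{j+1}<n_{i+1}$, then $y_iw\le z_{m_{j+1}}$, contradicting (∗). If $m_{j+1}=n_{i+1}$, the comparability of $p_{i+1}$ and $p'_{j+1}$ contradicts (∗). ∎

By Proposition 3.1, there is a generic $\varphi$ such that infinitely many pivots $(p,v)$ of side 1 have $p\le\varphi$. We call them *returns*. Their levels tend to infinity, and their bases eventually exceed any given base of the pivot walk.

### Plain walks

Fix $v\ge\varphi$. We consider two walks, one on each side, in either of two settings.

- **Setting A.** Both walks start with base $v$, and one of the two initial functions is dead. Put $\Omega=\{w:w>v\}$.
- **Setting B.** An element $p\le\varphi$ is given. Both walks start at pivots whose bases $b$ satisfy $\varphi\le b<v$. Put $\Omega=\{w:v<w<pv\}$.

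The *blocks* of a walk are its last state and the states $(y,w)$ associated with its frames $(\mathbf Sxy,w)$.

In Setting B, suppose that a block $(h,b)$ has $b<v$ and that $hb$ has a suffix in $\Omega$. Then $hb$ has a letter greater than $b\ge p$ at $v$, so
$$pv\le hb.\tag{4.1}$$
In particular, in either setting, a walk that has a base in $\Omega$ has a frame with base $v$.

Define *marked* pairs inductively. The pair $(v,w)$ is marked for every $w>v$, and if $(y,w)$ is marked, so is $(w,yw)$. They have the following property:
$$\text{if $(y,w)$ is marked and $w=y'w'$ with $w'\ge v$, then $w'\ge y$.}\tag{4.2}$$
This is trivial for $(v,w)$. Assume it for $(y,w)$, and suppose that $yw=y'w'$ with $v\le w'<w$. By Proposition 1.2(3) and the assumption, $y'w'$ has a letter greater than $y$ at $w$. Proposition 1.2(5) then gives $yw<y'w'$, which is absurd. So the property holds for $(w,yw)$.

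Combining (4.1), (4.2) and Proposition 1.2(3) gives the following.

> **(∗∗)** Let $(y,w)$ be marked, with $w\in\Omega$. If a block $(h,b)$ satisfies $b<w<hb$, then $hb$ has a letter greater than $y$ at $w$.

A walk is *plain* if each of its states $(f,w)$ with $w\in\Omega$ satisfies two conditions:

- $f>y$ for every marked pair $(y,w)$;
- if the walk makes the move $\mathsf D$ there and $f=\mathbf Sxy'$, then $x\le y'$.

Say that $x$ is *buried* in $a$ if $x$ is a component of the child of a unary component of $a$.

**Lemma 4.4.** *Let $(\mathbf Sxy,w)$ be a state of a plain walk, with $w\in\Omega$, and let $(a,v)$ be the frame with base $v$.*

1. *If $x\not\le y$, then $(y,w)$ is marked.*
2. *If $(y,w)$ is marked, then $x$ is buried in $a$.*

*Proof.* Call a component *inner* if it is reached by edges that go to suffixes. For generic $u$, Lemma 2.2 shows that an inner component of $hu$ lies in $G(h,u)$ or is at most $u$. So if $\mathbf Sf$ is such a component, then $f\le u$.

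Let $(\mathbf Sx_iy_i,w_i)$, for $0\le i\le j$, be the frames from $w_0=v$ up to $w=y_jw_j$. By plainness, every function with base $w_{i+1}$ is an inner component of $x_iw_i$. Plainness also gives $y\ge v$. We prove both statements by induction on $j$.

(1) We may assume $y>v$. Suppose first that $y<w_j$. Then $\mathbf Sx$ is a letter of $w_j$ at $y$. If $y=w_i$, it is a tail of $y_i$, and hence an inner component of $x_{i-1}w_{i-1}$. Otherwise it is a tail of some $x'u$ with $v\le u<y$, by Proposition 1.2(3). Both cases give $x\le y$, which is excluded.

So $\mathbf Sxy\in G(x_j,w_j)$. Lemma 2.2(3) gives $y=w_j$ and $\mathbf Sx\trianglelefteq x_j$. If $x_j\le y_j$, then $\mathbf Sx$ is an inner component of $x_{j-1}w_{j-1}$, and again $x\le y$. Hence $x_j\not\le y_j$. By induction $(y_j,w_j)$ is marked, and therefore so is $(w_j,w)$.

(2) If $y=v$, then $\mathbf Sx\trianglelefteq x_0$ when $j=0$, and $\mathbf Sx\sqsubseteq y_0$ when $j\ge1$.

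Otherwise $w=y^-y$ for a marked pair $(y^-,y)$. By (4.2), $w_j\ge y$. If $w_j>y$, then $w_j$ has a letter at least $y^-$ at $y$, by plainness or by (∗∗). This gives $w\le w_j$, which is absurd. So $w_j=y$. Plainness gives $y_j\ge y^-$, and then $y_j=y^-$ by Proposition 1.2(5). By induction $x_j$ is buried in $a$. Finally, Lemma 2.2(3) gives $\mathbf Sx\trianglelefteq x_j$. ∎

**Lemma 4.5.** *In either setting, suppose that both walks are plain and end in states active at level $n$. Then their completions are plain, and one of the following holds.*

1. *There are two plain walks with the same initial states, ending in states active at level $n+1$.*
2. *For some $w\in\Omega$, there are states $(x,w)$ and $(x',w)$, active at level $n+1$ on opposite sides. Each of $x,x'$ is buried in the function of the frame with base $v$ on its side, and one of $x,x'$ is dead.*

*Proof.* Let $(y,w)$ be marked, with $w\in\Omega$ and $w\le z_n$. The final product of each walk has a letter at least $y$ at $w$, by plainness or by (∗∗).

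During completion, an $\mathsf L$-move to the base $w$ produces a function greater than $y$, by (4.1) and (4.2). An $\mathsf R$-move at $w$ produces a function at least $y$, and (∗) excludes equality. So the completions are plain.

For the last frame $(\mathbf Sxy,w)$ of each completion, $xw$ is a carrier of level $n+1$. In Setting B this is Lemma 4.2. In Setting A we have $z_n>v$, since one initial function is dead. The final function, which is a carrier of level $n+1$, is then a suffix of $xw$ by plainness.

In both settings the initial bases are at most $z_{n+1}$. If $w\le z_{n+1}$, cut the walk at its last frame and make the move $\mathsf D$. Otherwise, cut it at the first frame $(\mathbf Sx'y',w')$ with $y'w'>z_{n+1}$ and make the move $\mathsf R$. Both new last states are active at level $n+1$.

*Suppose that neither side makes a $\mathsf D$-move with $w\in\Omega$ and $x\not\le y$.* Let $(f,w)$ be a new last state with $w\in\Omega$, and let $(y_0,w)$ be marked. Then $f$ is a suffix of the preceding function, so it is comparable with $y_0$. Assume $f\le y_0$.

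If the opposite last state has a different base, its product has a letter at least $y_0$ at $w$, contradicting (∗). If it has base $w$, its function is comparable with $y_0$, and hence with $f$. This also contradicts (∗). So $f>y_0$, and alternative 1 holds.

*Suppose that one side makes such a move, at $(\mathbf Sxy,w)$.* Then $z_n=yw$, and $(y,w)$ is marked by Lemma 4.4(1). By Proposition 1.2(5), $z_n$ has no letter greater than $y$ at $w$. By (∗∗), the opposite completion therefore has a frame $(\mathbf Sx'y',w)$. Plainness gives $y'\ge y$, so $y'=y$ and this frame is the last one.

Hence $(x,w)$ and $(x',w)$ are active at level $n+1$. Lemma 4.4(2) shows that $x$ and $x'$ are buried as stated. In Setting A, one of them is consequently dead.

In Setting B, let $(\mathbf Sx_0y_0,v)$ be the frame with base $v$ on either side. Since $y_0v\le w<pv$, we have $y_0\not\ge p$. So $\mathbf Sx_0y_0$ is not greater than the initial base. By Lemma 2.2(2), every function of the walk is greater than the initial base, or is a component of the initial function or base. Thus $\mathbf Sx_0y_0$ is dead, and so is every element buried in it. ∎

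**Lemma 4.6.** *In Setting A, two plain walks cannot end in states active at the same level.*

*Proof.* Apply Lemma 4.5 repeatedly, and suppose first that alternative 1 always holds. Then $v\le z_n$ for all large $n$. At these levels, a carrier of side 2 has a letter at least $v$ at every $w$ with $v<w\le z_n$. By Lemma 4.3, there is a return $(p,w)$ of large level with $w>v$. Since $p\le\varphi\le v$, this contradicts (∗).

So alternative 2 eventually holds. Its two states are plain walks of length zero in Setting A, with $w$ in place of $v$. Their functions are buried in the previous initial functions. Repeating the argument produces a path with infinitely many unary elements, contradicting Proposition 2.6(1). ∎

*Proof of Theorem 4.1.* On each side choose a pivot with base at least $\varphi$, and track the two pivots up to a common level $n_0$. The resulting walks have finitely many bases.

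Choose a return $(p,v)$ of level $n\ge n_0$ such that $v$ exceeds both initial bases and no base of these walks lies strictly between $v$ and $pv$. This is possible by Lemma 4.3 and Proposition 1.2(5) and (6). The walks are then plain in Setting B.

Apply Lemma 4.5 from level $n_0$ to level $n$. Alternative 2 is excluded by Lemma 4.6. So we reach two plain walks completed at level $n$.

Since $v<z_n<pv$, both have a frame with base $v$, and all their later bases belong to $\Omega$. The functions of these two frames are dead, by the last paragraph of the proof of Lemma 4.5. The parts of the walks starting at these frames are therefore plain walks in Setting A. This contradicts Lemma 4.6. ∎

## 5. Decision procedures and infinite normal forms

**Theorem 5.1.** *There is an algorithm that, given terms $s$ and $t$, possibly with variables, decides whether they are convertible, decides whether $s\le t$, and computes $s\wedge t$ when their last atoms agree.*

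*Proof.* Let $\#$ be the least symmetric relation on $\mathcal A$ such that $p\mathrel\#p'$ in each of the following cases:

1. the last atoms of $p$ and $p'$ differ;
2. $p\le p'$ and $p\not\sqsubseteq p'$;
3. $rz\le p$, $r'z\le p'$, $r\mathrel\#r'$ and $z\not\sqsubseteq p$, for some $r,r',z$.

By Corollary 2.7, this relation is recursively enumerable on terms. We show that it is the complement of $\sim$.

By Proposition 1.2(2), if $rz\le p$ and $r'z\le p'$, then
$$z=p\wedge p'\iff r\not\sim r'.\tag{5.1}$$
Together with Proposition 1.2(4), this shows by induction that $p\mathrel\#p'$ implies $p\not\sim p'$.

Conversely, call a pair *bad* if it belongs to neither $\sim$ nor $\#$. The members $p,p'$ of a bad pair have the same last atom and are incomparable. Their meet $z$ is not a tail of both. By (5.1) and the third clause, every pair $r,r'$ of their letters at $z$ is bad.

Tails of $r$ and $r'$ are also letters at $z$. So $r\wedge r'$ is a tail of neither, for otherwise some bad pair would be comparable. A bad pair thus starts a descent, contradicting Theorem 4.1.

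Now suppose that $s$ and $t$ have the same last atom. By Theorem 3.3, exactly one of the following holds:

- $s=t$;
- $s<t$;
- $t<s$;
- there are $r,r',z$ with $rz\le s$, $r'z\le t$ and $r\mathrel\#r'$.

Each alternative is recursively enumerable, by Proposition 1.2(1) and the above. Search for all four in parallel. The meet is $s$, $s$, $t$ or $z$, respectively. ∎

The *right-finite* elements form the largest set whose members can all be written $[r_1,\dots,r_k]\alpha$, where $\alpha$ is an atom and each $r_i$ is a member of the set and is not ready. This expression is unique by Lemma 1.1. Unfolding it recursively gives the infinite normal form. Thus an element is right-finite exactly when it has an infinite normal form with no infinite right branch starting at any node.

This class contains terms without a head normal form. Put $A=\mathbf{SSS}$, and let $E$ be the least set that contains $\mathbf SA(\mathbf SA)$ and is closed under application and under $z\mapsto\mathbf SAz$. Products of two elements of $E$ are inert, by Lemma 2.1. All elements of $E$ are right-finite, by the identity $\mathbf SAyz=[z(yz),\,\mathbf Sz](yz)$.

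**Theorem 5.2.** *Two right-finite elements with the same infinite normal form are equal. Hence, given a right-finite term and an arbitrary term, one can decide whether they have the same infinite normal form.*

*Proof.* Suppose that $e\ne e'$ are right-finite and have the same infinite normal form. Write $e=[r_1,\dots,r_k]\alpha$ and $e'=[r'_1,\dots,r'_k]\alpha$ as above, and let $i$ be the largest index with $r_i\ne r'_i$.

Neither $r_i$ nor $r'_i$ has a proper tail, so $r_i\not\sim r'_i$. By (5.1), the meet of $e$ and $e'$ is $[r_{i+1},\dots,r_k]\alpha$, a proper suffix of both.

The elements $r_i$ and $r'_i$ are again distinct and right-finite, with the same infinite normal form. Their meet is therefore a proper suffix of each, and so a tail of neither. Iterating gives a descent, contradicting Theorem 4.1.

An element with the same infinite normal form as a right-finite one is itself right-finite. The second statement now follows from Theorem 5.1. ∎

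## Open questions and future work

**(1)** The proof of Theorem 4.1 bounds neither the length of a finite descent nor the size of its terms. Can meets be computed in polynomial time when terms are stored with sharing?

**(2)** Theorem 5.1 decides whether $t=[u_1,\dots,u_n]s$ for some $n$. Is the problem still decidable when $n=1$ is prescribed? More generally, is matching modulo the law of the Starling decidable?

**(3)** By Theorem 5.2, only an infinite right branch can hide the difference between two terms. Is equality of infinite normal forms decidable when such branches are allowed?
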